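# A short proof of the near-optimal kernel for coloring graphs close to a matching

Claude

*Autonomous unpublished manuscript*

**Abstract.** Haviv and Rabinovich proved that for every $q\ge 3$, the $q$-Coloring problem has a kernel with $O(k^{2q-3})$ vertices and $O(k^{2q-3}\log k)$ bits, where $k$ is the size of a given vertex set whose removal leaves maximum degree at most one. We give a short, self-contained proof that uses no polynomials, determinants or vector encodings of colors. Reversing the colors on a second copy of the deletion set reduces the constraint imposed by an edge to the constraint that one set of size $2q-2$ is not rainbow under $2q-2$ colors. Such constraints can be sparsified by the parity count from Sperner's lemma.

## 1. Introduction

Fix an integer $q\ge 3$ and write $[q]=\{1,\dots,q\}$. An instance of *$q$-Coloring on Independent Edge$+k$v graphs* is a graph $G$ together with a set $X$ of $k$ vertices such that $G-X$ is a disjoint union of edges and isolated vertices. The question is whether $G$ has a proper $q$-coloring. A *kernel* is a polynomial-time algorithm that outputs an equivalent instance of the same problem whose size is bounded in terms of $k$.

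**Theorem** (Haviv and Rabinovich [2]). *For every $q\ge3$, the $q$-Coloring problem on Independent Edge$+k$v graphs has a kernel with $O(k^{2q-3})$ vertices and bit-size $O(k^{2q-3}\log k)$.*

### Previous results

When $G-X$ is edgeless, Jansen and Kratsch [3] obtained a kernel of bit-size $O(k^q)$ by keeping one common neighbor for each $q$-subset of $X$ that has one. Jansen and Pieterse [4] improved this to $O(k^{q-1}\log k)$ by expressing the constraints as low-degree polynomials and discarding linearly dependent ones.

Schalken [7] introduced the present problem and gave a kernel of bit-size $O(k^{2q-2})$. He showed that bit-size $O(k^{2q-3-\varepsilon})$ is impossible for every $\varepsilon>0$ unless $\mathsf{NP}\subseteq\mathsf{coNP/poly}$. He also proved the Theorem for $q\in\{3,4\}$, using polynomials found by computer search.

Haviv and Rabinovich [2] proved the Theorem for all $q$. They encode the colors by a "palette" of vectors satisfying three linear-algebraic conditions. They then construct determinant polynomials of degrees $q-1$ and $q-2$, and combine them by substitution and multiplication into a polynomial of degree $2q-3$ that expresses the constraint imposed by an edge of $G-X$.

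Haviv [1] later determined the optimal kernel exponents, assuming $\mathsf{NP}\not\subseteq\mathsf{coNP/poly}$, for a wider class of coloring constraints and for the case where $G-X$ is a disjoint union of cliques. His nontrivial upper bounds again rest on constructing low-degree polynomials, extending ideas from [2, 4].

### What is new

The contribution is the proof, and specifically the reduction in Lemma 2. It shows that edge constraints need no algebraic construction of their own. The substitution $i\mapsto 2q-1-i$ on a copy of $X$ reduces them to the constraints imposed by *single vertices* in $(2q-2)$-Coloring. This replaces the palettes and the degree-$(2q-3)$ polynomial. It also explains the exponent, which is $(2q-2)-1$. The only algebra left is choosing a row basis of a set-inclusion matrix over $\mathbb F_2$.

The other ingredients are known, and we prove them in full. Lemma 1 is a polynomial-free form of the vertex-cover argument of Jansen and Pieterse [4]. Their polynomial computes the same parity, which is the one in Sperner's lemma [8]. Lemma 1 is also closely related to Lovász's bound on the size of hypergraph forests [5]; see also Parekh [6]. The description of when a coloring of $X$ extends to $G$ is due to Schalken [7].

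## 2. The proof

An $r$-element set $A$ is *rainbow* under a map $\varphi$ into $[r]$ if $\varphi(A)=[r]$.

**Lemma 1.** *Fix $r\ge2$. Given a family $\mathcal F$ of $r$-subsets of an $n$-set $U$, one can find in polynomial time a subfamily $\mathcal F'$ of size at most $\binom n{r-1}$ with the following property. For every $\varphi:U\to[r]$, if $\mathcal F$ contains a rainbow set, then so does $\mathcal F'$.*

*Proof.* Form the matrix over $\mathbb F_2$ with a row for each $A\in\mathcal F$, a column for each $(r-1)$-subset $B$ of $U$, and entry $1$ exactly when $B\subset A$. By Gaussian elimination, choose $\mathcal F'\subseteq\mathcal F$ whose rows form a basis of the row space. Then $|\mathcal F'|\le\binom n{r-1}$.

Given $\varphi$, mark the columns $B$ with $\varphi(B)=[r-1]$. We count the marked subsets of a set $A\in\mathcal F$. If $A$ misses a color of $[r-1]$, there are none. Otherwise $A$ consists of one element of each color in $[r-1]$ and one further element. If that element has color $r$, there is exactly one marked subset. If it repeats a color, there are exactly two.

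So the marked entries of row $A$ sum to $1$ in $\mathbb F_2$ if and only if $A$ is rainbow. If this sum is $0$ on every basis row, then by linearity it is $0$ on every row. ∎

From now on, a *pair* is an ordered pair $(S,T)$ of $(q-1)$-subsets of $X$, which may overlap. It is *blocking* under $c:X\to[q]$ if
$$c(S)=c(T)=[q]\setminus\{a\}\qquad\text{for some }a\in[q].$$

**Lemma 2.** *Given a family $\mathcal P$ of pairs, one can find in polynomial time a subfamily $\mathcal P'$ of size at most $\binom{2k}{2q-3}$ with the following property. For every $c:X\to[q]$, if $\mathcal P$ contains a blocking pair, then so does $\mathcal P'$.*

*Proof.* Let $X^*=\{x^*:x\in X\}$ be a disjoint copy of $X$. Identify each pair $(S,T)$ with the $(2q-2)$-subset $S\cup T^*$ of $X\cup X^*$. Obtain $\mathcal P'$ from Lemma 1 with $r=2q-2$ and $n=2k$.

Suppose $(S,T)\in\mathcal P$ is blocking under $c$. Permuting the colors does not change which pairs are blocking, so we may assume $c(S)=c(T)=[q-1]$. Define $\varphi:X\cup X^*\to[2q-2]$ by
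$$\varphi(x)=c(x),\qquad \varphi(x^*)=2q-1-c(x).$$
The table shows which value of $c(x)$ produces each value of $\varphi$.

$$
\begin{array}{l|ccc|cc|ccc}
\text{value of }\varphi & 1&\cdots&q-2&q-1&q&q+1&\cdots&2q-2\\ \hline
\text{on }X & 1&\cdots&q-2&q-1&q& & & \\
\text{on }X^* & & & &q&q-1&q-2&\cdots&1
\end{array}
$$

The set $S\cup T^*$ is rainbow, since $\varphi(S)=\{1,\dots,q-1\}$ and $\varphi(T^*)=\{q,\dots,2q-2\}$. Hence $S_0\cup T_0^*$ is rainbow for some $(S_0,T_0)\in\mathcal P'$.

Only $S_0$ can supply the first $q-2$ values of $\varphi$, and only $T_0^*$ can supply the last $q-2$. So both $c(S_0)$ and $c(T_0)$ contain $[q-2]$. This leaves one element $s\in S_0$ and one element $t^*\in T_0^*$, which take the two middle values $q-1$ and $q$ in some order. Thus $\varphi(s)+\varphi(t^*)=2q-1$, which gives $c(s)=c(t)\in\{q-1,q\}$. So $(S_0,T_0)$ is blocking. ∎

**Proof of the Theorem.** For a vertex $v\notin X$, let $N(v)$ be the set of its $G$-neighbors in $X$.

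*Construction.* Let $\mathcal P$ consist of the pairs $(S,T)$ for which $G-X$ has an edge $uv$ with $S\subseteq N(u)$ and $T\subseteq N(v)$. Compute $\mathcal P'$ by Lemma 2. Form a subgraph $G'$ of $G$ by keeping $G[X]$ and the following.

- **(a)** For each $q$-set $A\subseteq X$ with $A\subseteq N(w)$ for some $w\notin X$, keep one such vertex $w$ and its $q$ edges to $A$.
- **(b)** For each $(S,T)\in\mathcal P'$, keep one edge $uv$ of $G-X$ with $S\subseteq N(u)$ and $T\subseteq N(v)$, together with its endpoints, the edges from $u$ to $S$, and the edges from $v$ to $T$.

Output $(G',X)$. This takes polynomial time because $q$ is fixed. The output is a valid instance because $G'-X$ is a subgraph of $G-X$.

*Size.* We have
$$|V(G')|\le k+\binom kq+2\binom{2k}{2q-3},\qquad |E(G')|\le\binom k2+q\binom kq+(2q-1)\binom{2k}{2q-3}.$$
Both are $O(k^{2q-3})$, since $3\le q\le 2q-3$. After renumbering the vertices, the set $X$ and the edge list take $O(k^{2q-3}\log k)$ bits.

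*Correctness.* If $G$ is $q$-colorable, then so is its subgraph $G'$. Conversely, let $c$ be the restriction to $X$ of a proper $q$-coloring of $G'$. It is proper on $G[X]$, and we extend it to $G$. For each vertex $v$ of $G-X$, let $L(v)=[q]\setminus c(N(v))$ be its list of available colors.

No list $L(v)$ is empty. Otherwise $N(v)$ contains a $q$-set $A$ with $c(A)=[q]$, and the vertex kept for $A$ in (a) could not have been colored in $G'$.

No edge $uv$ of $G-X$ has $L(u)=L(v)=\{a\}$ for a color $a$. Otherwise, choosing one vertex of each color other than $a$ from $N(u)$, and likewise from $N(v)$, gives a blocking pair in $\mathcal P$. By Lemma 2, some pair in $\mathcal P'$ is blocking. Both endpoints of the edge kept for that pair in (b) must then have the one color that the pair misses. This is impossible in a proper coloring of $G'$.

Two nonempty lists that are not the same singleton have distinct representatives. So every component of $G-X$, being a vertex or an edge, can be properly colored from its lists. Together with $c$, these choices give a proper $q$-coloring of $G$. ∎

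## 3. Remarks

Neither remark is needed for the Theorem.

**Where the saving comes from.** The proof in [2] builds one polynomial that detects every blocking pair, whichever of the $q$ colors is missing. Our map $\varphi$ detects only the blocking pairs that miss $q-1$ or $q$. This suffices because the matrix in Lemma 1 does not involve the colors. We can therefore choose $\varphi$ after the basis has been computed and a blocking pair has been given.

**Disjoint cliques.** The same argument recovers Haviv's upper bound [1] when $G-X$ is a disjoint union of cliques of size at most $t$, where $2\le t\le q$. Add one step to (a) and (b). For each $3\le\ell\le t$ and each $\ell$-tuple $(S_1,\dots,S_\ell)$ of $(q-\ell+1)$-subsets of $X$, keep one clique $v_1,\dots,v_\ell$ of $G-X$ with $S_i\subseteq N(v_i)$ for all $i$, if one exists. Keep the edges from each $v_i$ to $S_i$ as well.

Suppose that some component of $G-X$ cannot be colored from the lists defined by a proper coloring of $G'$. By Hall's theorem, it has $\ell$ vertices, for some $1\le\ell\le t$, whose lists together contain at most $\ell-1$ colors. The cases $\ell\le2$ are excluded exactly as above. For $\ell\ge3$, some set of $q-\ell+1$ colors appears in the neighborhood of each of these vertices. This gives a tuple $(S_1,\dots,S_\ell)$ whose sets all carry exactly those colors. The $\ell$-clique kept for that tuple then has only $\ell-1$ colors available in $G'$, a contradiction.

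The resulting kernel has $O(k^\rho)$ vertices and edges, where
$$\rho=\max\bigl(\{2q-3\}\cup\{\ell(q-\ell+1):3\le\ell\le t\}\bigr).$$
This is the exponent obtained in [1].
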